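# A one-page proof of the Damelin–Fefferman extension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damelin and Fefferman proved that an almost isometry defined on at most $D$ points of $\mathbb R^D$ extends to an almost isometric diffeomorphism of $\mathbb R^D$. We give a short proof using only calculus. The points are moved to their targets one at a time, each by an explicit map that fixes the points already placed. Two supplements recover the known quantitative form $\delta=e^{-C/\varepsilon}$ for up to $D+1$ points and show that this rate is optimal.

## 1. The theorem and its background

Throughout, $D\ge2$ and diffeomorphisms are $C^\infty$. For an injective map $f$ from a subset of $\mathbb R^D$ to $\mathbb R^D$, put
$$
\Lambda(f)=\sup_{p\ne q}\left|\log\frac{|f(p)-f(q)|}{|p-q|}\right|,
$$
with $\Lambda(f)=0$ if the domain is a single point. Thus $f$ is $(1+\varepsilon)$-bi-Lipschitz exactly when $\Lambda(f)\le\log(1+\varepsilon)$. Also $\Lambda(f\circ g)\le\Lambda(f)+\Lambda(g)$.

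**Theorem 1** (Damelin–Fefferman [1]). *For every $k\ge1$ and $0<\varepsilon\le1$ there are positive numbers $\delta_k(\varepsilon)$ and $R_k(\varepsilon)$ with the following property. Let $k\le D$, and let $y_1,\dots,y_k$ and $z_1,\dots,z_k$ be two lists of distinct points of $\mathbb R^D$. Suppose that the map $\varphi:y_i\mapsto z_i$ has $\Lambda(\varphi)\le\delta_k(\varepsilon)$. Then $\varphi$ extends to a diffeomorphism $\Phi$ of $\mathbb R^D$ with $\Lambda(\Phi)\le\varepsilon$.*

*If $y_1=z_1$, one can also require that $\Phi(x)=x$ whenever $|x-y_1|\ge R_k(\varepsilon)\operatorname{diam}\{y_1,\dots,y_k\}$.*

This contains the main theorem of [1] (Theorem 1 there) and its localized strengthening (Theorem 11 there). In [1] the dimension is fixed and constants may depend on it. To obtain those statements, replace $\varepsilon$ by $\frac12\log(1+\varepsilon)$ and take the worst constants over $k\le D$. This also gives the matrix inequality $(1+\varepsilon)^{-1}I\le\Phi'^{\,T}\Phi'\le(1+\varepsilon)I$ used in [1].

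### Previous work

The simplest earlier proof I know is the original one [1], which is also presented in the memoir [3]. It has three stages.

1. A compactness argument approximates $\varphi$ by a rigid motion.
2. Well-separated configurations are handled by gluing this motion to slowly varying translations and rotations, called *slides* and *slow twists*.
3. A general configuration is split into clusters by pigeonholing scales. Stage 2 is applied to representatives of the clusters, the clusters are treated recursively, and the resulting maps are glued.

The sequel [2, §2.2] obtains $\delta=e^{-C(D)/\varepsilon}$ for up to $D+1$ points, and treats larger finite sets under an orientation condition. It also uses the Łojasiewicz inequality and approximate reflections. Extensions that may use extra target dimensions are studied in [6].

### What is new

The contribution is the proof in Section 2. It uses no approximation by rigid motions, compactness, clustering or gluing, and it treats the points in any order.

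The new ingredient is Lemma 2, which moves one point while fixing up to $D-1$ others exactly, however they are spaced. The map is either a slide or a twist about an axis of codimension two. Unlike the radial twists of [1], this twist is switched off near the whole axis as well as near infinity. The hypothesis on distances forces the points that must stay fixed into that region.

Slides and slow twists are ideas taken from [1], and logarithmically slow rotation goes back at least to John [5]; see also [4]. The induction imitates the classical proof that an isometry between finite sets is a product of reflections in perpendicular bisectors.

Section 2 is the entire proof of Theorem 1. Sections 3 and 4 are not needed for it.

## 2. The proof

Fix a smooth function $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,\frac14]$, $\chi=0$ on $[1,\infty)$, and $|\chi'|\le2$.

**Lemma 2** (moving one point). *Let $0<\varepsilon\le1$ and $s=e^{-7/\varepsilon}$. Let $E\subset\mathbb R^D$ have at most $D-1$ points, and let $y,z\notin E$ satisfy*
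$$
\left|\log\frac{|p-y|}{|p-z|}\right|\le s^2\qquad(p\in E).\tag{1}
$$
*Then there is a diffeomorphism $T$ of $\mathbb R^D$ with $\Lambda(T)\le\varepsilon$ and $T(y)=z$ that fixes every point of $E$ and every $x$ with $|x-y|\ge2|y-z|/s^2$.*

*Proof.* Assume $y\ne z$, since otherwise the identity works. As $E$ has at most $D-1$ points, it lies in a hyperplane $H$ parallel to $z-y$. Take as origin the orthogonal projection of $(y+z)/2$ onto $H$. After rescaling and choosing orthonormal coordinates $x=(w,v)\in\mathbb C\times\mathbb R^{D-2}$, we have
$$
H=\{\operatorname{Re}w=0\},\qquad y=(e^{-i\alpha},0),\qquad z=(e^{i\alpha},0),\qquad 0<\alpha\le\pi/2 .
$$
In particular $|y-z|=2\sin\alpha$.

**Case 1: $\sin\alpha<s$ (slide).** Put $r=|y-z|/(4s)$ and
$$
T(x)=x+\chi\big(|x-y|/r\big)(z-y).\tag{2}
$$
Then $T(y)=z$, and $T(x)=x$ for $|x-y|\ge r$. This includes all of $E$, because $r<\frac12<\cos\alpha=\operatorname{dist}(y,H)$. The map $T-\mathrm{id}$ is smooth and has Lipschitz constant at most $8s<1$. So $T$ is a diffeomorphism, and $\Lambda(T)\le-\log(1-8s)\le9s\le\varepsilon$.

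**Case 2: $\sin\alpha\ge s$ (twist).** Put
$$
h(x)=\frac{2|w|}{1+|x|^2},\qquad
\theta(x)=2\alpha\,\chi\!\left(\frac{\log h(x)}{\log s}\right),\qquad
T(x)=\big(e^{i\theta(x)}w,\;v\big),\tag{3}
$$
with $\theta=0$ on the axis $\{w=0\}$. The function $\theta$ vanishes on $\{h\le s\}$, which is a neighbourhood of the axis, so $\theta$ is smooth. It depends only on $|w|$ and $v$. Hence $T$ is a diffeomorphism, whose inverse is obtained by replacing $\theta$ with $-\theta$. Since $h(y)=1$, we have $T(y)=z$.

*Fixed points.* If $p=(w,v)\in E$, then $w$ is purely imaginary. So $|p-y|^2$ and $|p-z|^2$ are the two numbers $1+|p|^2\pm2|w|\sin\alpha$. By (1),
$$
h(p)\sin\alpha=\frac{\big||p-y|^2-|p-z|^2\big|}{|p-y|^2+|p-z|^2}
=\tanh\left|\log\frac{|p-y|}{|p-z|}\right|\le s^2.\tag{4}
$$
Thus $h(p)\le s$ and $T(p)=p$. If $|x-y|\ge2|y-z|/s^2$, then $|x|\ge4/s-1\ge2/s$. So $h(x)\le2/|x|\le s$ and $T(x)=x$.

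*Distortion.* Off the axis,
$$
\nabla\log h=\frac{(w,0)}{|w|^2}-\frac{2x}{1+|x|^2},
\qquad\text{so}\qquad
|w|^2\,|\nabla\log h|^2=1-h^2\le1 .
$$
Therefore, everywhere,
$$
\|T'(x)\|\le1+|w|\,|\nabla\theta(x)|\le1+\frac{4\alpha}{\log(1/s)}\le1+\frac{2\pi\varepsilon}{7}\le e^{\varepsilon}.
$$
The same bound holds for $T^{-1}$. Both maps are $e^\varepsilon$-Lipschitz, so $\Lambda(T)\le\varepsilon$. ∎

**Proof of Theorem 1.** After translating the $z_i$, we may assume $y_1=z_1$. We use induction on $k$. For $k=1$, take the identity.

For $k\ge2$, let $\gamma=e^{-28/\varepsilon}\le\varepsilon$. This is the bound $s^2$ in Lemma 2 when $\varepsilon$ is replaced by $\varepsilon/2$. Set
$$
\delta_k(\varepsilon)=\min\{\gamma/2,\ \delta_{k-1}(\gamma/2)\}.
$$
By induction there is a diffeomorphism $\Psi$ with $\Lambda(\Psi)\le\gamma/2$ and $\Psi(y_i)=z_i$ for $i<k$. Put
$$
E=\{z_1,\dots,z_{k-1}\},\qquad y=\Psi(y_k),\qquad z=z_k .
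$$
For $i<k$, both $|z_i-y|$ and $|z_i-z|$ are within a factor $e^{\gamma/2}$ of $|y_i-y_k|$. So Lemma 2 gives a diffeomorphism $T$ with $\Lambda(T)\le\varepsilon/2$ that fixes $E$ pointwise and sends $y$ to $z$. Then $\Phi=T\circ\Psi$ extends $\varphi$, and $\Lambda(\Phi)\le\varepsilon/2+\gamma/2\le\varepsilon$.

For the last assertion, let $d=\operatorname{diam}\{y_1,\dots,y_k\}$. Both $y$ and $z$ lie within $2d$ of $y_1$, so $T(x)=x$ when $|x-y_1|\ge(2+8/\gamma)d$. Take $R_k(\varepsilon)=\max\{R_{k-1}(\gamma/2),\,2+8/\gamma\}$. ∎

## 3. Supplement: the exponential rate and $D+1$ points

The induction above loses one exponential for each point. The same two maps also give the quantitative theorem of [2] for $D+1$ points, with an explicit constant.

**Theorem 3.** *Let $2\le k\le D+1$ and $0<\varepsilon\le1$. Let $\varphi$ be an injective map from $k$ points of $\mathbb R^D$ to $\mathbb R^D$ with*
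$$
\Lambda(\varphi)\le\exp\big(-(16k)^k/\varepsilon\big).
$$
*Then $\varphi$ extends to a diffeomorphism $\Phi$ of $\mathbb R^D$ with $\Lambda(\Phi)\le\varepsilon$.*

In the next two lemmas, $0<\varepsilon\le1$, $s=e^{-7/\varepsilon}$ and $y,z\notin E$. A *move* is a diffeomorphism $T$ with $\Lambda(T)\le\varepsilon$ that fixes $E$ pointwise and sends $y$ to $z$.

The first lemma makes the twisting angle vary only where there are no data points. Pigeonholing an empty range of scales is borrowed from [1].

**Lemma 4.** *Suppose that $|E|\le D-1$ and that (1) holds with $s^{n+2}$ in place of $s^2$. Then for every set $F$ of $n$ points there is a move $T$ with $\Lambda(T|_F)\le3s^{1/3}$.*

*Proof.* Follow the proof of Lemma 2, and write $\sigma=s^{1/3}<1/9$. In Case 1 we already have $\Lambda(T)\le9s\le3\sigma$.

In Case 2, (4) now gives $h\le s^{n+1}$ on $E$. Choose $j\in\{0,\dots,n\}$ such that the interval $(s^{j+1},s^j)$ contains no value of $h|_F$. In (3), use the angle
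$$
\theta=2\alpha\,\chi\!\left(\frac{\log h}{\log s}-j\right).
$$
It equals $0$ on $\{h\le s^{j+1}\}$ and $2\alpha$ on $\{h\ge s^j\}$, and it obeys the same gradient bound as before. So $T$ is a move, and it acts isometrically on each of these two sets.

It remains to consider $p,q\in F$ with $h(p)\le s^{j+1}$ and $h(q)\ge s^j$. Let $w_p,w_q$ be their complex coordinates and $m=\min(|w_p|,|w_q|)$. Rotating $q$ about the axis has the same effect on $|p-q|$ as rotating $p$ by the opposite angle. Hence
$$
\big||T(p)-T(q)|-|p-q|\big|\le2m.
$$
The functions $|w|$ and $N(x)=\sqrt{1+|x|^2}\ge|w|$ are 1-Lipschitz. So if $m>0$,
$$
\frac1s\le\frac{h(q)}{h(p)}=\frac{|w_q|}{|w_p|}\left(\frac{N(p)}{N(q)}\right)^2\le\left(1+\frac{|p-q|}{m}\right)^3.
$$
Thus $2m\le t|p-q|$ with $t=2\sigma/(1-\sigma)$, and this also holds if $m=0$. It follows that
$$
\Lambda(T|_F)\le-\log(1-t)\le\frac{2\sigma}{1-3\sigma}\le3\sigma.\qquad∎
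$$

The second lemma is needed only for the last point when $k=D+1$. Its move may reverse orientation.

**Lemma 5.** *If $|E|=D$ and (1) holds with $s^4$ in place of $s^2$, then a move exists.*

*Proof.* Take a hyperplane $H\supset E$. Reflection in $H$ is an isometry fixing $E$, so we may assume that $y$ and $z$ lie on the same closed side of $H$, and that $y\ne z$. Put $d=|y-z|$ and $r=d/(4s)$. If $\operatorname{dist}(y,E)\ge r$, use the slide (2).

Otherwise choose $p_0\in E$ with $|p_0-y|<r$. Let $B$ be the perpendicular bisector of $y$ and $z$. For $p\in E$, the hypothesis gives
$$
2d\operatorname{dist}(p,B)=\big||p-y|^2-|p-z|^2\big|\le s^4\big(|p-y|^2+|p-z|^2\big).\tag{5}
$$
Since $|p_0-z|\le2r$, this implies $\operatorname{dist}(p_0,B)\le d/4$.

Write the unit normal of $H$ pointing to the side of $y$ and $z$ as $\nu=e\cos\beta+e'\sin\beta$. Here $e$ is a unit normal of $B$, $e'$ is a unit vector parallel to $B$, and $0\le\beta\le\pi/2$. One of the two points $x\in\{y,z\}$ has $\langle x-p_0,e\rangle\le-d/4$, and both have $\langle x-p_0,e'\rangle\le r$. Since $\langle x-p_0,\nu\rangle\ge0$, we get $\sin\beta\ge s\cos\beta$. Hence $\sin\beta\ge s/2$.

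So $V=H\cap B$ has codimension two, and
$$
\operatorname{dist}(p,V)=\frac{\operatorname{dist}(p,B)}{\sin\beta}\le\frac2s\operatorname{dist}(p,B)\qquad(p\in H).\tag{6}
$$
Taking $p=p_0$ shows that $\operatorname{dist}(y,V)\le r+d/(2s)\le d/s$.

As $V\subset B$, we can rescale and choose coordinates with $V=\{w=0\}$, $y=(e^{-i\alpha},0)$ and $z=(e^{i\alpha},0)$, where $0<\alpha\le\pi/2$. Then $d\ge s$. For $p=(w,v)\in E$, (5) and (6) give $s^2|w|\le4s^4(1+|p|^2)$. Thus $h(p)\le8s^2\le s$, and the twist (3) is a move. ∎

**Proof of Theorem 3.** Write $\varphi(y_i)=z_i$. Put $M=8(k+2)\le16k$, and for $2\le j\le k$ set
$$
\varepsilon_j=\tfrac12\varepsilon M^{j-k},\qquad s_j=e^{-7/\varepsilon_j}.
$$
Then $\sum_j\varepsilon_j\le\varepsilon$, and $s_{j+1}^{k+2}=s_j^{1/8}$ for $j<k$.

We construct diffeomorphisms $\Phi_j$ with $\Phi_j(y_i)=z_i$ for $i\le j$. Let $\varphi_j$ be the map $\Phi_j(y_i)\mapsto z_i$, defined on all $k$ points. For $j<k$ we maintain the bound
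$$
\Lambda(\varphi_j)\le s_{j+1}^{k+2}.\tag{7}
$$
Let $\Phi_1$ be the translation taking $y_1$ to $z_1$. Then (7) holds, because
$$
s_2^{k+2}=\exp\big(-14(k+2)M^{k-2}/\varepsilon\big)\ge\exp\big(-(16k)^k/\varepsilon\big).
$$

Given $\Phi_{j-1}$, apply Lemma 4 with $\varepsilon_j$, $n=k$ and
$$
E=\{z_1,\dots,z_{j-1}\},\quad y=\Phi_{j-1}(y_j),\quad z=z_j,\quad F=\Phi_{j-1}(\{y_1,\dots,y_k\}).
$$
If $j=k=D+1$, apply Lemma 5 instead. In both cases the hypothesis follows from (7) for $j-1$. Let $T_j$ be the resulting move, and put $\Phi_j=T_j\circ\Phi_{j-1}$. For $j<k$, using $s_j\le e^{-14}$, we get
$$
\Lambda(\varphi_j)\le s_j^{k+2}+3s_j^{1/3}\le4s_j^{1/3}\le s_j^{1/8},
$$
which is (7). Finally, $\Phi=\Phi_k$ extends $\varphi$ and has $\Lambda(\Phi)\le\sum_j\varepsilon_j\le\varepsilon$. ∎

## 4. Supplement: the rate is optimal

The following three-point example appears in [6, §3.2]. That paper also proves a lower bound of order $1/\log^2(1/\delta)$ for extensions defined on a line. For bijections of the whole space the bound is of order $1/\log(1/\delta)$, in line with the rotation estimates of [4, 5]. Here is a direct proof.

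**Proposition 6.** *Let $u$ be a unit vector, $n\ge1$ an integer and $t=2^{-n}$. Let $\varphi$ fix $0$ and $u$ and send $tu$ to $-tu$. Then $\Lambda(\varphi)\le3\cdot2^{-n}$, but every bijection $\Phi$ of $\mathbb R^D$ extending $\varphi$ has $\Lambda(\Phi)\ge1/(10n)$.*

*Proof.* We have $\Lambda(\varphi)=\log\frac{1+t}{1-t}\le3t$. Put $\varepsilon=\Lambda(\Phi)$. We may assume $\varepsilon\le\frac12$, so that $\Phi$ changes squared distances with relative error at most $4\varepsilon$.

Fix $r>0$. The function
$$
Q(\xi)=|\xi|^2+|\xi-\Phi(2ru)|^2-2|\xi-\Phi(ru)|^2
$$
is affine, with gradient $4g$, where $g=\Phi(ru)-\frac12\Phi(2ru)$. Since $\Phi(0)=0$ and $|x|^2+|x-2ru|^2-2|x-ru|^2=2r^2$ for all $x$, we have
$$
|Q(\Phi(x))-2r^2|\le4\varepsilon\big(4|x-ru|^2+2r^2\big).
$$
If $g\ne0$, apply this at $x=ru$ and at $x=\Phi^{-1}\big(\Phi(ru)+rg/|g|\big)$. The second point satisfies $|x-ru|\le2r$. Subtracting gives $4r|g|\le80\varepsilon r^2$. Hence in all cases
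$$
\left|\frac{\Phi(ru)}{r}-\frac{\Phi(2ru)}{2r}\right|\le20\varepsilon .
$$
Summing over $r=2^{-1},\dots,2^{-n}$ gives $2=|\Phi(tu)/t-\Phi(u)|\le20n\varepsilon$. ∎

So, already for three points, the rate $e^{-C/\varepsilon}$ can be improved only in the value of $C$. I make no claim that the dependence on $k$ in Theorem 3 is sharp.

**Remark on the other statements of [1].** Theorem 2 of [1] asserts a variant of the extension theorem for normalized configurations, with additive distance errors bounded by a power $c_1\varepsilon^c$. As printed, that variant cannot hold for $D\ge3$. After normalization, the example above has additive error at most $2^{1-n}$, yet it has no extension with $\varepsilon=1/(20n)$. Theorems 3 and 4 of [1] concern approximation by rigid motions, and are neither used nor reproved here.
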